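# High-Dimensional Linear Regression with Covariates Missing at Random

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sparse linear regression when the covariates are missing at random (MAR), so that missingness may depend in an unknown way on everything that is observed. The design is Gaussian, with unknown mean and an unknown well-conditioned precision matrix having at most $d$ non-zero entries per row. Entries are missing at rate at most $1-\alpha$. We show that the minimax rate has a phase transition when $(1-\alpha)^2d$ is of order one.

Below this threshold, a polynomial-time iterated imputation scheme estimates an $s$-sparse regression vector, $s\ge d$, at the complete-data rate $\sqrt{s\log p/n}$. It needs neither complete cases nor a model for the mechanism. Above the threshold, when $p$ is a large enough power of $n$, every estimator has error at least of order $1/\log n$, even for $s=1$. This is the rate available without the MAR assumption. Moreover, at any fixed missing rate, consistent estimation is impossible once $s$ and $d$ are of order $\log^2 n$.

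## 1 Introduction

Most methods for incomplete data assume that the data are missing at random [Rub76]. The likelihood can then be maximized without reference to the missingness mechanism, so one may fit a model, impute from it, and repeat. The known rates for sparse regression with entrywise missing covariates require more: either missingness is independent of the data, or the correct imputation rule is supplied. This paper asks what the MAR assumption itself provides when $p\gg n$.

We have $n$ independent copies of $V=(y,X)\in\mathbb R\times\mathbb R^p$, where
$$y=a_0+\langle X,\beta_0\rangle+\epsilon, \tag{1.1}$$
the noise $\epsilon\sim\mathsf N(0,\sigma^2)$ is independent of $X$, and $\beta_0$ is $s$-sparse. The response is always observed. The covariates indexed by a random set $D\subseteq[p]$ are missing. We distinguish three classes of mechanisms.

1. **Missing completely at random, MCAR($\alpha$).** Each covariate is missing with probability $1-\alpha$, independently of the others and of $V$.
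2. **Missing not at random, MNAR($\alpha$).** The mechanism is arbitrary, subject to
$$\mathbb P\{T\subseteq D\mid V\}\le(1-\alpha)^{|T|}\qquad\text{for all }T\subseteq[p]. \tag{1.2}$$
3. **Missing at random, MAR($\alpha$).** Condition (1.2) holds and, for every $T$, the probability $\mathbb P\{D=T\mid V=v\}$ does not depend on $v_T$.

For instance, suppose the covariates are visited in an adaptively chosen order. Each is skipped with a probability at most $1-\alpha$, which may be any function of $y$ and the values seen so far. Every such procedure is MAR($\alpha$). Typically no sample is complete.

**An example: a tree design.** Index the covariates by a tree in which each vertex has $b$ children. For a child $k$ of $j$, let $X_k=\theta X_j+\xi_k$, with unit-variance noise and $\theta=1/(2\sqrt b)$. The covariance is well conditioned for every $b$.

Suppose we impute using means that are wrong by $\delta$ at each child of $j$. An imputed value of $X_j$ is then wrong by order $\sqrt b\,\delta$, and the re-estimated mean of $X_j$ by order $(1-\alpha)\sqrt b\,\delta$. Heuristically, errors shrink or grow on their way up the tree according to the size of $(1-\alpha)^2b$. Under MCAR this is only a defect of the method, since one can average the observed entries instead.

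We show that under MAR it describes a limit on every method.

**The complete-data rate below the threshold.** Let $d$ bound the row sparsity of the precision matrix. If $(1-\alpha)^2d$ is below a constant, iterated imputation has error $O(\sqrt{s\log(np)/n})$ under every MAR($\alpha$) mechanism. The graph is unknown, and no initial estimate has to be supplied.

**A logarithmic rate above the threshold.** If $(1-\alpha)^2d$ is above a constant, the minimax error is at least of order $\min\{1,\sqrt{s\wedge d}/\log n\}$. For fixed $s$, this matches an upper bound that holds under MNAR($\alpha$).

The paper is organized as follows.

- Section 3 gives the algorithm and the upper bound, proved in Appendix A.
- Section 4 gives the lower bound and its consequences, proved in Appendix B.
- Appendices C and D prove the technical lemmas.

## 2 Related literature

Sparse regression with missing covariates was studied in [RT10, LW12, WWBS19]. Risebrow and Berrett [RB26] give matching bounds in the observation rate, and [RVSP26] treats logistic regression. The consistency results in these papers concern missingness that is independent of the data. In that setting, the rate $\sqrt{s\log p/n}$ holds for every fixed $\alpha$, with no sparsity in the precision matrix.

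Our starting point is the paper of Chandrasekher, El Alaoui and Montanari [CEM20]. They show that imputation by the exact conditional expectation, followed by the LASSO, attains this rate even beyond MCAR. Their Theorem 6 treats an estimated conditional expectation in a Gaussian graphical model. It assumes MCAR, a known graph and the percolation condition $(1-\alpha)(d-1)<1$, and gives the rate $s\sqrt{\log(np)/n}$.

Under general MAR, likelihood theory in fixed dimension is given in [TK13]. Nonparametric rates are obtained in [NC26] when complete cases have probability bounded below, and [BDGW25] estimates a Gaussian mean under a class of thresholding mechanisms. For $p\gg n$, Städler and Bühlmann [SB12] propose a penalized EM algorithm for our model and prove its numerical convergence. Liang et al. [LJX+18] prove consistency of a related scheme, assuming that its population iteration contracts. We know of no earlier minimax rates for this problem. Logarithmic rates based on Gaussian tails are known under MNAR [MVB+24, VPHK26], and Proposition 3 uses the same idea.

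Our algorithm belongs to the family of gradient and truncated EM methods [BWY17, WGNL15], whose guarantees for missing covariates assume MCAR and a known design distribution. Its analysis uses hard thresholding [JTK14], median-of-means [LM19], and the path expansion of a Gaussian covariance [JW05]. The last step of our lower bound conceals a confounder by randomization, as in Robins and Ritov [RR97]. The main new ingredient is a construction that amplifies an undetectably small confounding bias along a tree while preserving MAR.

**Notation and basic notions.** Coordinates of $V$ are indexed by $0,\dots,p$, with basis vectors $e_j$. Absolute values of vectors and matrices are entrywise. We write $\|x\|_{(k)}$ for the Euclidean norm of the $k$ largest entries of $|x|$. This is a norm, with the following properties:

- $\|x\|_{(jk)}\le\sqrt j\,\|x\|_{(k)}$.
- $\langle|u|,|x|\rangle\le\|u\|_2\|x\|_{(k)}$ when $u$ is $k$-sparse.
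- A non-negative matrix with row and column sums at most $R$ has operator norm at most $R$ for $\|\cdot\|_{(k)}$, by Birkhoff's theorem.

We write $f\lesssim g$ for $f\le Cg$. Constants may change from line to line.

## 3 Iterated imputation below the threshold

We make the following assumptions.

- **A1.** $V\sim\mathsf N(m^*,\Gamma)$, with $\kappa^{-1}I\preceq\Gamma\preceq\kappa I$.
- **A2.** The vector $\beta_0$ has at most $s$ non-zero entries.
- **A3.** Each row of $\Omega^*=\mathrm{Cov}(X)^{-1}$ has at most $d$ non-zero entries.

Assumption A1 says that the design is well conditioned, $\sigma$ is of order one, and $\|\beta_0\|_2$ is bounded. Only $s,d,\kappa$ are known.

Pad $\Omega^*$ with a zero row and column at index $0$, and call its other columns $\omega_1^*,\dots,\omega_p^*$. Put $\omega_0^*=(1,-\beta_0)/\sigma^2$. Let $\Pi_0=I$, and for $j\ge1$ let $\Pi_j$ set coordinate $0$ to zero. Then
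$$\Theta^*:=\Gamma^{-1}=\Omega^*+\frac{\omega_0^*\omega_0^{*\top}}{\omega^*_{00}},\qquad \Pi_j\Gamma\omega_j^*=e_j. \tag{3.1}$$
The algorithm solves these linear equations by thresholded gradient steps, imputing a fresh batch before each step.

Set $k_0=\lceil8\kappa^4s\rceil$, and $k_j=\lceil8\kappa^4d\rceil$ for $j\ge1$. Let $H_k$ keep the $k$ largest entries in absolute value and then project onto the Euclidean ball of radius $\kappa$. Set
$$\rho=\frac1{8\kappa^2},\qquad \nu_t=\frac{c_1(1-\rho)^t}{\sqrt d},\qquad n_t=\Big\lceil\frac{C_1\log(np)}{\nu_t^2}\Big\rceil .$$
The constants $C_1,c_1,c_2$ depend only on $\kappa$. Median-of-means is applied coordinatewise, with order $\log(np)$ blocks.

**Algorithm 1 (Iterated imputation).** Initialize $\omega_j=e_j$ for all $j$. Let $m$ consist of the averages of the observed entries in a batch of size $n_0$. Throughout, $w$ denotes $\omega_0$ with its $0$th entry replaced by $\max\{\omega_{00},1/\kappa\}$. For $t=0,1,\dots$, while $n_t$ unused samples remain:

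1. *Fit a model.* Let $\Omega$ minimize $\big\|(\|\Omega e_j-\omega_j\|_2)_{j\in[p]}\big\|_{(s)}$ over symmetric $p\times p$ matrices with spectrum in $[1/\kappa,\kappa]$ and rows of $\ell_1$ norm at most $\kappa\sqrt d$, padded as above. Put $\Theta=\Omega+ww^\top/w_0$.
2. *Impute.* For each of $n_t$ new samples, let $G$ be $(\Theta_{DD})^{-1}$ padded with zeros, and put $\widehat V=V-G\Theta(V-m)$. This is the conditional mean under $\mathsf N(m,\Theta^{-1})$ and uses only observed entries.
3. *Estimate moments.* Replace $m$ by the median-of-means of the $\widehat V$. Pair the samples, and let $\widehat g_j$ be the median-of-means of
$$\tfrac12(\widehat V-\widehat V')\langle\widehat V-\widehat V',\omega_j\rangle+G\omega_j .$$
4. *Update.* Set $\omega_j\leftarrow H_{k_j}\big(\omega_j-\kappa^{-1}(\Pi_j\widehat g_j-e_j)\big)$ for $j\ge1$. Do the same for $j=0$ if $\sqrt s\,\nu_t\le c_2$.

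Return $\widehat\beta=-(w_1,\dots,w_p)/w_0$. (If $n<n_0$, return zero.)

**Theorem 1.** *Assume **A1–A3** with $d\le s\le p$, and that the data are MAR($\alpha$). There are constants $c,C>0$, depending only on $\kappa$, such that if $(1-\alpha)^2d\le c$, then with probability at least $1-(np)^{-1}$,*
$$\|\widehat\beta-\beta_0\|_2\le C\sqrt{\frac{s\log(np)}{n}} .$$

**Remark 3.1.** If $s<d$, apply the theorem with $d$ in place of $s$. For $p\ge\max\{n,s^2\}$ and $n\gtrsim s\log p$, the rate matches the complete-data lower bound $\sqrt{s\log(p/s)/n}$ of [RWY11]. Step 1 is a convex program, and it suffices to solve it to accuracy $1/n$. The algorithm therefore runs in polynomial time.

**Remark 3.2.** The theorem allows a missing rate of order $d^{-1/2}$. For large $d$ this is far beyond the percolation threshold $1/d$, so the missing entries can form giant clusters. The proof controls a weighted sum over missing paths, which stays bounded in this regime.

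## 4 Logarithmic rates above the threshold

The condition in Theorem 1 is necessary, up to its constant.

**Theorem 2.** *There is a universal constant $C_0$ with the following property. For each $\alpha\in(0,1)$ there are $c(\alpha),C(\alpha)>0$ such that, whenever*
$$(1-\alpha)^2d\ge C_0,\qquad \kappa\ge4,\qquad s\ge1,\qquad n\ge C(\alpha),\qquad p\ge n^{C(\alpha)},$$
*we have*
$$\inf_{\widehat\beta}\ \sup\ \mathbb P\left\{\|\widehat\beta-\beta_0\|_2\ge c(\alpha)\min\Big(1,\frac{\sqrt{s\wedge d}}{\log n}\Big)\right\}\ge\frac13 .$$
*The supremum is over laws satisfying **A1–A3** and MAR($\alpha$) mechanisms.*

**Remark 4.1.** Fix any $\alpha<1$ and take $s=d=\lceil\log^2n\rceil$. Then no estimator is uniformly consistent, although the model is correctly specified and $p$ need only be polynomial in $n$. Under MCAR($\alpha$), the same problem has rate $n^{-1/2}$ up to logarithms.

For fixed $s$, the rate in Theorem 2 can be attained without using MAR.

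**Proposition 3.** *Assume **A1–A3**, that the data are MNAR($\alpha$) with $\alpha\ge3/4$, and that $\log p\le c\sqrt n$ for a small universal $c>0$. For large $n$, there is an estimator with $\|\widehat\beta-\beta_0\|_2\le C(\kappa)\,s/\log n$ with probability at least $1-e^{-c\sqrt n}$.*

Combining these results with Remark 3.1 gives the phase transition.

**Corollary 4.** *Fix $s,d$, $\kappa\ge4$ and $\alpha\in[3/4,1)$. Let $p=\lceil n^A\rceil$ for a fixed, sufficiently large $A$. The minimax rate in probability under MAR($\alpha$) is*
$$\sqrt{\frac{\log n}{n}}\quad\text{if }(1-\alpha)^2d\le c(\kappa),\qquad\qquad \frac1{\log n}\quad\text{if }(1-\alpha)^2d\ge C_0 .$$
*In the second case, the minimax rate under MNAR($\alpha$) is the same.*

## 5 Conclusion

For sparse Gaussian designs, the value of the MAR assumption is governed by $(1-\alpha)^2d$.

1. **When it is small,** imputation recovers the complete-data rate under every MAR mechanism.
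2. **When it is large,** and $s$ is fixed, assuming MAR does not improve the minimax rate.

We have located the threshold only up to constants, and have not determined the dependence on $s$ above it. The lower bound uses unknown covariate means and missingness that depends on the response. One of its two mechanisms is not constructed sequentially. It remains open whether the transition persists without these features.

## References

- [BDGW25] A. Bhattacharyya, C. Daskalakis, T. Gouleakis, Y. Wang. Learning high-dimensional Gaussians from censored data. arXiv:2504.19446.
- [BWY17] S. Balakrishnan, M. Wainwright, B. Yu. Statistical guarantees for the EM algorithm. *Ann. Statist.*, 2017.
- [CEM20] K. A. Chandrasekher, A. El Alaoui, A. Montanari. Imputation for high-dimensional linear regression. arXiv:2001.09180.
- [JTK14] P. Jain, A. Tewari, P. Kar. On iterative hard thresholding methods for high-dimensional M-estimation. *NIPS*, 2014.
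- [JW05] B. Jones, M. West. Covariance decomposition in undirected Gaussian graphical models. *Biometrika*, 2005.
- [LJX+18] F. Liang, B. Jia, J. Xue, Q. Li, Y. Luo. An imputation-consistency algorithm for high-dimensional missing data problems and beyond. arXiv:1802.02251.
- [LM19] G. Lugosi, S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.*, 2019.
- [LW12] P.-L. Loh, M. Wainwright. High-dimensional regression with noisy and missing data. *Ann. Statist.*, 2012.
- [MVB+24] T. Ma, K. Verchand, T. Berrett, T. Wang, R. Samworth. Estimation beyond missing (completely) at random. arXiv:2410.10704.
- [NC26] J. Näf, B.-E. Chérief-Abdellatif. Asymptotics of nonparametric estimation under general non-monotone MAR missingness. arXiv:2603.23449.
- [RB26] B. Risebrow, T. Berrett. Semi-supervised linear regression with missing covariates. arXiv:2602.13729.
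- [RR97] J. Robins, Y. Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.*, 1997.
- [RT10] M. Rosenbaum, A. Tsybakov. Sparse recovery under matrix uncertainty. *Ann. Statist.*, 2010.
- [Rub76] D. Rubin. Inference and missing data. *Biometrika*, 1976.
- [RVSP26] J. Ray Choudhury, K. Verchand, R. Samworth, A. Pananjady. Assumption-lean logistic regression with missing covariates. arXiv:2610.07292.
- [RWY11] G. Raskutti, M. Wainwright, B. Yu. Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory*, 2011.
- [SB12] N. Städler, P. Bühlmann. Missing values: sparse inverse covariance estimation and an extension to sparse regression. *Stat. Comput.*, 2012.
- [TK13] K. Takai, Y. Kano. Asymptotic inference with incomplete data. *Comm. Statist. Theory Methods*, 2013.
- [VPHK26] K. Verchand, A. Pensia, S. Haque, R. Kuditipudi. High-dimensional estimation with missing data: statistical and computational limits. arXiv:2603.16712.
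- [WGNL15] Z. Wang, Q. Gu, Y. Ning, H. Liu. High dimensional expectation-maximization algorithm. arXiv:1412.8729.
- [WWBS19] Y. Wang, J. Wang, S. Balakrishnan, A. Singh. Rate optimal estimation and confidence intervals for high-dimensional regression with missing covariates. arXiv:1702.02686.

## A Proofs for iterated imputation

Write $q=1-\alpha$. Constants in this appendix depend only on $\kappa$, and $q\sqrt d$ is sufficiently small. We measure the state of the algorithm by
$$f_j=\|\omega_j-\omega_j^*\|_2,\qquad F=\|(f_1,\dots,f_p)\|_{(s)},\qquad M=\|m-m^*\|_{(s)},\qquad \Psi=\frac F{\sqrt d}+M .$$
We always have $f_j\le2\kappa$. A superscript $+$ denotes the value after one round.

**Proposition A.1.** *Suppose that at the start of round $t$,*
$$\|m-m^*\|_\infty\le d^{-1/2},\qquad\text{and either }\omega_0=e_0\text{ or }\Psi\le1. \tag{A.1}$$
*Put $\mathcal E=q\sqrt d\,(\Psi+f_0)$. With conditional probability at least $1-(np)^{-3}$:*

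- *(a) $\|m^+-m^*\|_\infty\le C(q+\nu_t)$;*
- *(b) $\Psi^+\le(1-4\rho)\Psi+C(\mathcal E+\sqrt s\,\nu_t)$;*
- *(c) if $\Psi\le1$ and $\omega_0$ is updated, then $f_0^+\le(1-4\rho)f_0+C(\mathcal E+\sqrt s\,\nu_t)$.*

*The constant $C$ does not depend on $c_1,c_2$.*

### A.1 Proof of Theorem 1

By (1.2), the law of $V_j$ given that it is observed has density at most twice its Gaussian density. Its mean is within $2q\sqrt\kappa$ of $m_j^*$. Sub-Gaussian concentration therefore gives (a) for the initial $m$ as well.

Fix $C$ as in the proposition. Take $c_1=1/(2C)$, assume $Cq\sqrt d\le\rho/(4\kappa)$, and write $x_t=\sqrt s\,\nu_t$. By (a), the first condition in (A.1) holds initially and is preserved. Initially $\Psi\le(2\kappa+1)\sqrt{s/d}$, and (b) gives
$$\Psi^+\le(1-3\rho)\Psi+\rho/2+Cx_t .$$
Put $C'=\max\{(2\kappa+1)/c_1,\,C/\rho\}$ and $c_2=\min\{c_1,1/(2C')\}$. By induction, $\Psi\le C'x_t+1/2$ at time $t$. In particular, $\Psi\le1$ whenever $x_t\le c_2$, so (A.1) holds in every round.

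Let $t_0$ be the first time that $x_t\le c_2$. Since $s\ge d$, we have $x_{t_0}\ge c_2/2$. Hence $\Psi+f_0\lesssim x_t$ for $t\le t_0$. From then on, (b) and (c) give
$$(\Psi+f_0)^+\le(1-3\rho)(\Psi+f_0)+2Cx_t,$$
so $f_0\lesssim x_t$ at all times.

The batch sizes grow geometrically. At the stopping time we therefore have $n\lesssim\log(np)/\nu_t^2$. Finally, $\|\widehat\beta-\beta_0\|_2\lesssim\|w-\omega_0^*\|_2\le f_0$. A union bound over the rounds completes the proof. ∎

### A.2 Proof of Proposition A.1

Condition on the earlier batches, so that $m$, $\Theta$ and the $\omega_j$ are fixed.

**Step 1: Describe the imputation error.** We have $w_0\in[1/\kappa,\kappa]$, $\|w\|_2\le2\kappa$, and $u^\top\Theta u\ge(\|u_{[p]}\|_2^2+\langle w,u\rangle^2)/\kappa$. Thus the spectrum of $\Theta$ lies in $[1/\kappa_1,\kappa_1]$ for some $\kappa_1=\kappa_1(\kappa)$. Define
$$\Delta=\Theta-\Theta^*,\qquad r=\Delta(V-m^*)+\Theta(m^*-m),\qquad\delta=Gr .$$
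The statistic defining $\widehat g_j$ has mean $\widetilde\Gamma\omega_j$, where $\widetilde\Gamma=\mathrm{Cov}(\widehat V)+\mathbb EG$.

**Lemma A.2.** *We have $\widehat V=\mathbb E\{V-\delta\mid D,V_{D^c}\}$. With $B=\mathbb E\{\delta(V-m^*)^\top\}$,*
$$\widetilde\Gamma-\Gamma=-B-B^\top+\mathrm{Cov}(\delta)+\mathbb E\{G\Delta G\}.$$

For $k\in[p]$, put $a_k=\|\Delta e_k\|_2+|(\Theta(m-m^*))_k|$, so that $\|r_k\|_{L^4}\lesssim a_k$. Define
$$A=2q\kappa_1|\Theta_{[p],[p]}|,\qquad \bar a=\sum_{i\ge0}A^ia,\qquad \mathcal L(u)=q\sum_{k\in[p]}|u_k|\bar a_k .$$
The constraint on $\Omega$ and the $O(s)$-sparsity of $w$ give
$$\big\||\Theta|x\big\|_{(s)}\lesssim\sqrt d\,\|x\|_{(s)},\qquad \big\||\Theta|x\big\|_\infty\lesssim\sqrt d\,\|x\|_\infty+\langle|w|,|x|\rangle. \tag{A.2}$$
Hence the series converges, and $\|\bar a\|_{(s)}\le2\|a\|_{(s)}$. The next lemma holds however $D$ depends on $V$, subject to (1.2).

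**Lemma A.3.** *For all vectors $u,v,u_1,\dots,u_k$ with $1\le k\le4$,*
$$\mathbb E|\langle u,\delta\rangle\langle v,V-m^*\rangle|+\mathbb E|u^\top G\Delta Gv|\lesssim\mathcal L(u)\|v\|_2,$$
$$\mathbb E\prod_{i=1}^k|\langle u_i,\delta\rangle|\lesssim\mathcal L(u_1)\prod_{i=2}^k\big(\mathcal L(u_i)+\|u_i\|_2\|\bar a\|_\infty\big).$$

**Step 2: Control $\bar a$.** The matrix $\Omega^*$ is feasible in Step 1 of the algorithm. Hence the vector of row norms of $\Omega-\Omega^*$ has $\|\cdot\|_{(s)}$ norm at most $2F$. The rank-one parts of $\Theta$ and $\Theta^*$ differ by $O(f_0)$ in Frobenius norm. With (A.2), this gives $\|a\|_{(s)}\lesssim F+f_0+\sqrt d\,M$.

By (A.1) and (A.2), $\|a\|_\infty\lesssim1$. Since $\bar a=a+A\bar a$,
$$\|\bar a\|_\infty\lesssim1+q\sqrt d\,\|\bar a\|_\infty+\mathcal L(w).$$
The last term vanishes if $\omega_0=e_0$. Otherwise $\Psi\le1$, and it is $O(q\|\bar a\|_{(s)})=O(1)$. We conclude that
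$$q\|\bar a\|_{(s)}\lesssim\mathcal E,\qquad\|\bar a\|_\infty\lesssim1. \tag{A.3}$$
In particular, $\mathcal L(u)\lesssim q\sqrt d\,\|u\|_2$ for $O(d)$-sparse $u$, and $\mathcal L(u)\lesssim\mathcal E\|u\|_2$ for $O(s)$-sparse $u$.

**Step 3: Control the bias.** By Lemma A.3, both $|\mathbb E\widehat V_k-m_k^*|$ and the norm of row $k$ of $B$ are $O(q\bar a_k)$. Both vanish for $k=0$. The two lemmas also show that, for every unit vector $v$ with $\mathcal L(v)\lesssim1$,
$$|v^\top(\widetilde\Gamma-\Gamma+B)u|\lesssim\mathcal L(u). \tag{A.4}$$
If $\Psi\le1$, this applies to all $s$-sparse unit vectors $v$, and so
$$\|(\widetilde\Gamma-\Gamma)\omega_0\|_{(s)}\lesssim\mathcal E. \tag{A.5}$$
For $j\ge1$, apply (A.4) to $d$-sparse $v$, and split $\omega_j=\omega_j^*+(\omega_j-\omega_j^*)$. This gives
$$b_j:=\|(\widetilde\Gamma-\Gamma)\omega_j\|_{(d)}\lesssim\mathcal L(\omega_j^*)+\|B\omega_j^*\|_{(d)}+q\sqrt d\,f_j .$$
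The vector $(\mathcal L(\omega_j^*))_j=q|\Omega^*|\bar a$ has $\|\cdot\|_{(s)}$ norm $O(\sqrt d\,\mathcal E)$.

For the middle term, note that row $k$ of $B\Omega^*$ has norm $O(q\bar a_k)$. The $s$ rows with largest $\bar a_k$ thus have total squared norm $O(\mathcal E^2)$. Every entry in the other rows is $O(\mathcal E/\sqrt s)$. Hence $\sum_{j\in J}\|B\omega_j^*\|_{(d)}^2\lesssim d\,\mathcal E^2$ whenever $|J|=s$. Since also $qF\le\mathcal E$, we obtain
$$\|(b_1,\dots,b_p)\|_{(s)}\lesssim\sqrt d\,\mathcal E. \tag{A.6}$$

**Step 4: Control the sampling error.** By Jensen's inequality and the two lemmas, $\langle u,\widehat V-m^*\rangle$ has bounded fourth moment whenever $\|u\|_2+\mathcal L(u)\lesssim1$. This covers every $e_k$, every $\omega_j$ with $j\ge1$, and $\omega_0$ when $\Psi\le1$.

The corresponding statistics in Step 3 of the algorithm therefore have bounded variance. Apply Chebyshev's inequality within blocks and Hoeffding's inequality across blocks. For large $C_1$, all these $O(p^2)$ estimates are within $O(\nu_t)$ of their means with probability at least $1-(np)^{-3}$. This proves (a), and also $M^+\lesssim\mathcal E+\sqrt s\,\nu_t$.

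**Lemma A.4.** *When $\omega_j$ is updated, $f_j^+\le(1-4\rho)f_j+2\|\widehat g_j-\Gamma\omega_j\|_{(2k_j)}$.*

This lemma and (A.5) give (c). With (A.6), the lemma gives $F^+\le(1-4\rho)F+C\sqrt d\,(\mathcal E+\sqrt s\,\nu_t)$, and (b) follows. ∎

## B Proofs for logarithmic rates

**Proof strategy.** We construct two Gaussian laws $P_0,P_1$ on a forest, with densities $p_0,p_1$. Suppose $\pi^0$ is a MAR mechanism. The weights
$$\pi^0(D\mid x)\,\frac{p_0(x_{D^c})}{p_1(x_{D^c})}$$
depend only on observed values. If they summed to one over $D$, they would define a MAR mechanism under which $P_1$ produces the same observed data as $P_0$.

We design $\pi^0$ so that each vertex corrects the failure of this identity left by its parent. In doing so, it passes a failure half as large to each child. At the bottom of the forest, the remaining failure is absorbed by weakly correlated covariates, which we then conceal among pure noise.

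Notation is local to this appendix and Appendix D. Until Section B.6, $C_b$ and the constants in $O(\cdot)$ depend only on the integer $b$ defined next.

### B.1 The two Gaussian laws

Let $b=\lceil C_0/(4(1-\alpha)^2)\rceil$, and put
$$\theta=\frac1{2\sqrt b},\qquad\eta=\frac{10}{4+\sqrt b},\qquad L=\lceil2\log_2n\rceil .$$
For large $C_0$ we have $b+2\le d/2$ and $2\eta\le1-\alpha$, and $b$ exceeds any given universal constant.

Let $c_0>0$ be a small universal constant. Choose $\Lambda$ large in terms of $b$. Let $K=\lceil C_b\log n\rceil$ with a large constant, and take $n$ large. For $0\le\ell\le L$, set
$$\lambda_\ell=2^\ell\Lambda\sqrt K,\qquad\mu_\ell=\frac{(-1)^\ell c_0}{\lambda_\ell},\qquad v_\ell=\frac{\eta\mu_\ell}2 .$$
These satisfy the first identity below, and the second defines $v_{L+1}$:
$$(1+b\theta^2)\mu_\ell=v_\ell-b\theta v_{\ell+1}\quad(\ell<L),\qquad(1+n^{-2})\mu_L=v_L-v_{L+1}/n. \tag{B.1}$$

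Take $s'=\min\{s,\lfloor d/2\rfloor,K^2\}$ disjoint $b$-ary trees of depth $L$. We call the vertices at depth $L$ leaves. Attach to each leaf one further child, called its *proxy*. The total number of vertices is $N\le n^{C_b}$.

The *innovation* of a vertex $j$ is $\xi_j=x_j-\theta x_{\mathrm{parent}(j)}$, with $\theta$ replaced by $1/n$ for a proxy. For a root, $\xi_j=x_j$. Put $\delta=v_0/(10\sqrt K)$.

- Under $P_0$, the response and all innovations are independent $\mathsf N(0,1)$.
- Under $P_1$, $y\sim\mathsf N(0,1)$. Given $y$, the innovations are independent with unit variance. Their mean is $v_\ell$ at depth $\ell\ge1$, and $v_0+\delta y$ at the roots.

In both cases, the centered vector is $(I-Q)^{-1}$ times a standard Gaussian. The columns of $Q$ have disjoint supports and norm at most $1/2$, so A1 holds with $\kappa=4$. The graph of $\Omega^*$ is contained in the forest plus a clique on the roots, so A3 holds.

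Under $P_0$ we have $\beta_0=0$. Under $P_1$, the vector $\beta_0$ equals $\delta/(1+s'\delta^2)$ on the roots and zero elsewhere. Thus A2 holds, and under $P_1$,
$$\|\beta_0\|_2\ge\frac{\sqrt{s'}}{C_b\log n}. \tag{B.2}$$

Let $\mathcal I=[-\sqrt K,\sqrt K]$, and let $\mathcal B$ be the box where $y$ and all vertex values lie in $\mathcal I$. From now on, $v_0$ and $\mu_0$ stand for $v_0+\delta y$ and $\mu_0+4\delta y/5$. This preserves (B.1). On $\mathcal B$ we have $v_0/(\eta\mu_0)\in[0.4,0.6]$ and $|\mu_0|\le3|\mu_1|$.

### B.2 An identity at one vertex

Attach a formal variable $t_i$ to each innovation. We use the classical Hermite (Wick) transform
$$\mathcal H[F]=\mathbb E\,F(\xi+\mathrm ig),\qquad g\sim\mathsf N(0,I).$$
It has the following standard properties.

- It sends monomials to products of Hermite polynomials, and $e^{\langle c,t\rangle}$ to $e^{\langle c,\xi\rangle-\|c\|_2^2/2}$.
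- It is multiplicative on functions of mutually orthogonal linear forms.
- Integrating it over $\xi_i\sim\mathsf N(0,1)$ amounts to setting $t_i=0$.

For a power series $F=\sum_aF_at^a$, put $\|F\|_\lambda=\sum_a|F_a|\lambda^{|a|}$. This norm is submultiplicative. We write $F\equiv F'$ if the Taylor coefficients agree through total degree $K$. We write $[F]_{<K}$ for the part of degree less than $K$.

Call $F$ *tame* if it is a sum of at most $C_b$ terms $P(t)e^{\langle c,t\rangle}$, with $\deg P\le bK$, $\|P\|_{\lambda_0/b}\le C_b$ and $\lambda_0\|c\|_1\le C_b$. These constants are independent of $\Lambda$ and $K$.

**Lemma B.1.** *Let $F$ be tame. If $F$ has no Taylor terms of degree less than $k$, where $k\ge1$, then $|\mathcal H[F]|\le(C_b/\Lambda)^k$ on $\mathcal B$. For any tame $F$, we have $\mathcal H[F(t/n)]=F(0)+O(1/n)$ on $\mathcal B$. The last estimate also holds in $L^2$ when one innovation is replaced by a standard normal variable.*

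Thus, for large $\Lambda$, a tame $F$ satisfies $|\mathcal H[F]-F(0)|\le1/20$ on $\mathcal B$. If $F\equiv F'$ are both tame, their transforms differ by at most $e^{-K}$ there.

At a vertex $j$ of depth $\ell<L$, use $t_0$ for $j$ and $t_1,\dots,t_b$ for its children. Put
$$\bar t=\sum_{k=1}^bt_k,\qquad Z=t_0+\frac{\bar t}{b\theta},\qquad U=t_0-\theta\bar t .$$
At a leaf, use $t_1$ for the proxy, and put $Z=t_0+nt_1$ and $U=t_0-t_1/n$.

In both cases $Z$ and $U$ are orthogonal. Moreover, $Z(\xi)$ depends only on the parent and children of $j$, since $x_j$ cancels. By (B.1),
$$\frac{p_1(x)}{p_0(x)}=\prod_iE_i,\qquad R_j:=\frac{p_1(x_j\mid x_{-j})}{p_0(x_j\mid x_{-j})}=\mathcal H[e^{\mu_\ell U}], \tag{B.3}$$
where $E_i=\exp(v_{\ell}\xi_i-v_{\ell}^2/2)$ for a vertex $i$ at depth $\ell$. Here $x$ includes $y$.

An *instruction* at depth $\ell$ is a univariate polynomial $u$ of degree less than $K$ with $\|u-\frac12\|_{\lambda_\ell}\le\frac14$. It specifies the correction that a vertex must supply, namely the transform of
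$$T_\ell[u](t)=1+\eta(e^{\mu_\ell t}-1)u(t).$$
Let $\varphi(z)=(e^z-1)/z$. For small $c_0$, the polynomial
$$u_\ell^\circ=\Big[\frac{v_\ell}{\eta\mu_\ell}\,\frac{\varphi(v_\ell t)}{\varphi(\mu_\ell t)}\Big]_{<K}$$
is an instruction, and $T_\ell[u^\circ_\ell]\equiv e^{v_\ell t}$.

The next lemma expresses the correction required at a vertex as a mixture of three moves.

**Lemma B.2.** *Let $u$ be an instruction at depth $\ell<L$. There are an instruction $u'$ at depth $\ell+1$ and polynomials $u_1,\dots,u_b$ in $t_0,\dots,t_b$ such that*
$$\begin{aligned}T_\ell[u](t_0)\,e^{v_{\ell+1}\bar t}\equiv{}&\eta\big\{1+u(Z)(e^{\mu_\ell U}-1)\big\}+(1-2\eta)\prod_{k=1}^bT_{\ell+1}[u'](t_k)\\&+\frac\eta b\sum_{k=1}^b\big\{1+\eta(e^{\mu_{\ell+1}t_k}-1)u_k(t)\big\},\end{aligned} \tag{B.4}$$
*and both sides are tame. On $\mathcal B$, applying $\mathcal H$ to $u_k$ in all variables except $t_k$ gives an instruction $\tilde u_k$ at depth $\ell+1$.*

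At a leaf $j$, let $u$ be an instruction or zero. Define $h$ and $\chi_j$ by
$$h=\eta\,\mathcal H[u(Z)],\qquad(1-h)\chi_j+hR_j=\mathcal H\big[T_L[u](t_0)\,e^{v_{L+1}t_1}\big]. \tag{B.5}$$

**Lemma B.3.** *On $\mathcal B$, we have $h=\eta u(0)+O(1/n)$ and $\chi_j=1+O(1/n)$. If $z$ denotes the value of the proxy and $\phi$ the standard normal density, then*
$$\int_{\mathcal I}(1-h)(\chi_j-1)\,\phi(z-x_j/n)\,dz=O(e^{-K/16}).$$

### B.3 The first mechanism

The response and the proxies are always observed. Every other vertex receives either an instruction or the polynomial $0$. In the latter case we call it *passive*. Roots receive $u_0^\circ$. For $x\in\mathcal B$, proceed from the roots downward with independent randomness.

A passive vertex is observed. If it has depth $\ell<L$, all its children receive $u^\circ_{\ell+1}$.

A vertex at depth $\ell<L$ with instruction $u$ makes one of the following moves.

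1. With probability $\eta$, all its children are passive, and it is missing with probability $\mathcal H[u(Z)]$.
2. With probability $1-2\eta$, it is observed and all its children receive $u'$.
3. With probability $\eta/b$ for each $k$, it is observed, child $k$ receives $\tilde u_k$, and the other children are passive.

A leaf with an instruction is missing with probability $h$. Lemma B.1 shows that all these probabilities lie in $[0,1]$. For $x\notin\mathcal B$, first clip each coordinate to $\mathcal I$.

A *run* $\mathsf r$ is the list of all discrete choices made. It determines $D$. Write $\pi^0(\mathsf r\mid x)$ for its probability.

This probability depends only on the coordinates observed in that run. Indeed, a vertex with an instruction has an observed parent, if it has a parent. Move 1 and the leaf rule use only the instruction, that parent, and the children, which are passive or proxies. In move 3, the new instruction also uses the vertex itself and its passive children.

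Given $x$ and all earlier choices, a vertex is missing with probability at most $\eta$. Hence $\pi^0$ defines a MAR($\alpha$) mechanism. No two adjacent vertices are missing.

### B.4 The second mechanism

For a run whose observed coordinates lie in $\mathcal I$, define
$$\tilde\pi(\mathsf r\mid x)=\pi^0(\mathsf r\mid x)\,\frac{p_0(x_{D^c})}{p_1(x_{D^c})}\prod_{\text{observed leaves }j}\chi_j. \tag{B.6}$$
Set $\tilde\pi=0$ for all other runs. This weight depends only on observed coordinates. In particular, for a passive leaf, $\chi_j$ does not involve the parent.

We claim that, uniformly on $\mathcal B$,
$$\sum_{\mathsf r}\tilde\pi(\mathsf r\mid x)=1+O(Ne^{-K}). \tag{B.7}$$
Since missing vertices are non-adjacent, (B.3) gives
$$\frac{p_0(x_{D^c})}{p_1(x_{D^c})}=\frac{\prod_{j\in D}R_j}{\prod_iE_i}.$$
Thus (B.6) is a product of factors attached to vertices. Suppose $j$ receives $u$. Let $S_j(u)$ be the sum, over all choices in the subtree of $j$, of the product of that subtree's factors, omitting $1/E_j$. We show by upward induction that
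$$S_j(u)=\mathcal H\big[T_\ell[u](t_0)\big]\exp\{O(b^{L-\ell}e^{-K})\}. \tag{B.8}$$

For a leaf, this holds exactly by (B.5). For an instruction at depth $\ell<L$, with $k$ ranging over the children,
$$\begin{aligned}S_j(u)\prod_kE_k={}&\eta\big\{1+\mathcal H[u(Z)](R_j-1)\big\}\prod_kS_k(0)+(1-2\eta)\prod_kS_k(u')\\&+\frac\eta b\sum_kS_k(\tilde u_k)\prod_{k'\ne k}S_{k'}(0).\end{aligned}$$
All three terms are positive. Replace each $S_k$ by its main term in (B.8). Since $Z$ and $U$ are orthogonal, the result is the transform of the right side of (B.4). By Lemma B.1, it equals $\mathcal H[T_\ell[u](t_0)]\prod_kE_k$ up to relative error $O(e^{-K})$.

For a passive vertex, use $S_j(0)\prod_kE_k=\prod_kS_k(u^\circ_{\ell+1})$ and $T_{\ell+1}[u^\circ_{\ell+1}]\equiv e^{v_{\ell+1}t}$. In both cases, the logarithmic error is at most $b$ times that at the next depth, plus $O(e^{-K})$. This proves (B.8). The sum in (B.7) is $\prod_{\text{roots}}S_j(u_0^\circ)/E_j$, so (B.7) follows.

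After normalization, $\tilde\pi(\cdot\mid x)$ is a law on runs that can again be generated downward. Given the earlier choices, a vertex with instruction $u$ is missing with probability
$$\frac{\eta\,\mathcal H[u(Z)]\,R_j\prod_kS_k(0)}{S_j(u)\prod_kE_k}\le2\eta .$$
Here $S_k(0)=1$ for a proxy. The bound holds because $R_j$, $\prod_kS_k(0)$ and the denominator are each within $1/10$ of one. Under this law, $T\subseteq D$ therefore has probability at most $(2\eta)^{|T|}$.

Let $\tau=C_bNe^{-K}$ bound the error in (B.7), and put $\pi^1=(1-\tau)\tilde\pi$. On $\mathcal B$,
$$\sum_{\mathsf r:\,T\subseteq D}\pi^1(\mathsf r\mid x)\le(2\eta)^{|T|}\qquad\text{for all }T\text{, including }T=\emptyset .$$
The same holds off $\mathcal B$, since a run with positive weight at $x$ has the same weight at the clipped point. Assign the remaining probability to observing everything. This defines an exact MAR($\alpha$) mechanism.

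### B.5 Proof of Theorem 2

Hypothesis $i\in\{0,1\}$ consists of $P_i$ and $\pi^i$. Reserve a block of $N$ coordinates for each proxy, and place the proxy uniformly at random in its block. The positions are independent across blocks and common to all samples. All other covariates are independent, always observed $\mathsf N(0,1)$ variables. This needs only $p\ge N^2+N$. Every choice of positions gives an admissible model.

We may reveal the run to the statistician. Let $W$ consist of the run, $y$, and the observed vertices other than proxies. Let $z_j$ be the value of the proxy of leaf $j$. Under either hypothesis, with probability $1-O(Ne^{-K/16})$, all these values lie in $\mathcal I$ and the extra complete pattern of Section B.4 is not used.

On this event, by (B.6), the densities of $(W,z)$ under the two hypotheses have the form
$$f(W)\prod_jf_j(z_j;W)\qquad\text{and}\qquad(1-\tau)f(W)\prod_jf_j(z_j;W)\,\chi_j .$$
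For an observed leaf, $f_j=(1-h)\phi(z_j-x_j/n)$. For a missing leaf, set $\chi_j=1$; then $f_j$ is $h$ times the density of $\mathsf N(\theta x_{\mathrm{parent}(j)}/n,\,1+n^{-2})$.

By Lemma B.3, both $f_j$ and $f_j\chi_j$ equal $c_j(W)\phi(z_j)(1+O(K/n))$ on $\mathcal I$, with $c_j(W)\ge\eta/4$. Their integrals over $\mathcal I$ have ratio $1+O(e^{-K/16})$.

Let $\bar\phi$ be the standard normal law conditioned on $\mathcal I$. At a total variation cost of $O(nN^2e^{-K/16})=o(1)$ over all samples, we may therefore assume the following.

- $W$ has the same law under both hypotheses.
- Given $W$, the proxies are independent, with densities $1+O(K/n)$ relative to $\bar\phi$.
- The other coordinates in the blocks have law $\bar\phi$.

Condition on $W_1,\dots,W_n$. The blocks are then independent. Compare one block with the law in which all its entries are i.i.d. $\bar\phi$. Under that reference law, its likelihood ratio is an average of $N$ independent mean-one variables. Each has second moment
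$$\big(1+O(K^2/n^2)\big)^n=1+O(K^2/n).$$
The block therefore has $\chi^2$ divergence $O(K^2/(nN))$ from the reference law. There are at most $N$ blocks, so their joint divergence is $O(K^2/n)=o(1)$.

The two mixtures are thus at total variation distance $o(1)$. An estimator with error less than half the norm in (B.2) would distinguish them. Every estimator must therefore have at least that error with probability $1/2-o(1)$ under some admissible model. ∎

### B.6 Proof of Proposition 3

Fix $j,k\in\{0,\dots,p\}$, possibly equal, and let $Y=V_j+V_k$. By (1.2), $Y$ is observed with conditional probability at least $1/2$. Let $\bar\Phi$ be the normal tail function. The number of observed values above $\mathbb EY+x\,\mathrm{sd}(Y)$ is binomial, with mean between $n\bar\Phi(x)/2$ and $n\bar\Phi(x)$.

Define $x_n$ by $\bar\Phi(x_n)=n^{-1/2}$. Apply Chernoff's bound at $x=x_n\pm C/x_n$. Except with probability $2e^{-c'\sqrt n}$, the $\lceil\sqrt n\rceil$-th largest observed value is
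$$\mathbb EY+\mathrm{sd}(Y)\big(x_n+O(1/x_n)\big).$$
The lower tail is analogous. The difference of the two order statistics, divided by $2x_n$, estimates $\mathrm{sd}(Y)$ with relative error $O(1/\log n)$. Polarization and a union bound give an estimate of $\Gamma$ with entrywise error at most $C(\kappa)/\log n$.

Choose any covariance $\Gamma'$ satisfying A1–A2 within this distance of the estimate, and let $\widehat\beta$ be its regression vector. Subtracting the normal equations gives $\|\mathrm{Cov}(X)(\widehat\beta-\beta_0)\|_\infty\lesssim\sqrt s/\log n$. Taking the inner product with the $2s$-sparse vector $\widehat\beta-\beta_0$ proves the claim. ∎

## C Proofs of technical lemmas from Appendix A

### C.1 Proof of Lemma A.2

By MAR, the law of $V_D$ given $(D,V_{D^c})$ is the usual Gaussian conditional law. Hence $(\Theta^*(V-m^*))_D$ is conditionally $\mathsf N(0,\Theta^*_{DD})$. Now
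$$V-\delta=\widehat V+G\Theta^*(V-m^*).$$
This has conditional mean $\widehat V$ and conditional covariance $G\Theta^*G=G-G\Delta G$. Therefore $\widetilde\Gamma=\mathrm{Cov}(V-\delta)+\mathbb E\{G\Delta G\}$. Expanding the covariance proves the lemma. ∎

### C.2 Proof of Lemma A.3

Write $G^D$ to display the dependence on $D$. For $T\subseteq D$, block inversion gives
$$G^D=G^{D\setminus T}+J^\top(G^D)_{TT}J,\qquad J=(I-\Theta G^{D\setminus T})_{T,\cdot},\qquad\|J\|_{\mathrm{op}}\lesssim1. \tag{C.1}$$
Taking $T=\{j\}$ gives $G^D_{jk}=-G^D_{jj}\sum_l\Theta_{jl}G^{D\setminus\{j\}}_{lk}$ for $k\ne j$. Iterating,
$$|G^D_{jk}|\le\sum_{\gamma:j\to k}\mathsf w(\gamma)\mathbf 1\{\gamma\subseteq D\},\qquad \mathsf w(\gamma)=\kappa_1^{|\gamma|}\prod_i|\Theta_{\gamma_i\gamma_{i+1}}|. \tag{C.2}$$
The sum is over self-avoiding paths in $[p]$, and $|\gamma|$ counts vertices. Bounding paths by walks gives
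$$\sum_k\sum_{\gamma:j\to k}(2q)^{|\gamma|}\mathsf w(\gamma)a_k\le2q\kappa_1\bar a_j. \tag{C.3}$$

For the first claim, apply (C.2), condition on $V$, and use (1.2) and (C.3). The remaining factors satisfy $\mathbb E|r_k\langle v,V-m^*\rangle|\lesssim a_k\|v\|_2$ and $|(\Delta Gv)_k|\lesssim a_k\|v\|_2$.

For the second claim, (C.1) shows that on the event $T\subseteq D$,
$$|\langle u,\delta\rangle|\le|u|^\top|G^{D\setminus T}||r|+C\|u\|_2\sum_{j\in T}\big(|r|+|\Theta||G^{D\setminus T}||r|\big)_j .$$
By (C.2), the right side is at most $\sum_{\gamma\cap T=\emptyset}c_{T,u}(\gamma)\mathbf 1\{\gamma\subseteq D\}$. Here the empty path is allowed, and the coefficients are non-negative functions of $V$ alone. By (C.3) and $\bar a=a+A\bar a$,
$$\sum_\gamma(2q)^{|\gamma|}\|c_{T,u}(\gamma)\|_{L^4}\lesssim\mathcal L(u)+|T|\,\|u\|_2\|\bar a\|_\infty. \tag{C.4}$$

Expand the $k$ factors in turn, using $T_1=\emptyset$ and $T_{i+1}=T_i\cup\gamma_i$. The paths are disjoint. By (1.2) and Hölder's inequality, the expectation is at most
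$$\sum_{\gamma_1,\dots,\gamma_k}\prod_{i=1}^kq^{|\gamma_i|}\|c_{T_i,u_i}(\gamma_i)\|_{L^4}\lesssim\sum_{\gamma_1,\dots,\gamma_k}\prod_{i=1}^k\frac{(2q)^{|\gamma_i|}\|c_{T_i,u_i}(\gamma_i)\|_{L^4}}{1+|T_i|}.$$
The last step uses $(1+l)^4\lesssim2^l$ with $l=\sum_i|\gamma_i|$. Sum over $\gamma_k,\dots,\gamma_1$ in that order, using (C.4). ∎

### C.3 Proof of Lemma A.4

We follow [JTK14]. Let $x$ be the vector before thresholding. Let $k'\le k_j/(4\kappa^4)$ be the sparsity of $\omega_j^*$, and let $J$ be the union of its support and the retained set.

The $|J|-k_j\le k'$ discarded entries of $x_J$ are its smallest. Also, $x_J-\omega_j^*$ agrees with $x_J$ in $|J|-k'$ places. The discarded part thus has norm at most $\sqrt{k'/k_j}\,\|x_J-\omega_j^*\|_2$. Projection onto the ball does not increase the error, so
$$f_j^+\le\Big(1+\frac1{2\kappa^2}\Big)\|x_J-\omega_j^*\|_2 .$$
By (3.1),
$$x-\omega_j^*=(I-\kappa^{-1}\Pi_j\Gamma)(\omega_j-\omega_j^*)-\kappa^{-1}\Pi_j(\widehat g_j-\Gamma\omega_j).$$
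The first matrix has norm at most $1-\kappa^{-2}$ on the range of $\Pi_j$, and $|J|\le2k_j$. The claim follows. ∎

## D Proofs of technical lemmas from Appendix B

### D.1 Proof of Lemma B.1

On $\mathcal B$ we have $|\xi_i|\le2\sqrt K$. Since $\|g_i\|_{L^m}\le\sqrt m$, a monomial of total degree $m$ satisfies
$$|\mathcal H[t^a]|\le\big(3\sqrt{m\vee K}\big)^m. \tag{D.1}$$
Put $\varrho_m=\Lambda\sqrt{m\vee K}/b$. For $m\le K$, tameness gives $\|F\|_{\varrho_m}\le C_b$. For $m>K$, it gives
$$\|F\|_{\varrho_m}\le C_b(m/K)^{bK/2}e^{C_b\sqrt{m/K}}\le C_b^m .$$
The terms of degree $m\ge1$ therefore contribute at most $(3bC_b/\Lambda)^m$. Summing over $m\ge k$ proves the first claim.

Replacing $t$ by $t/n$ multiplies the degree-$m$ contribution by $n^{-m}$, which proves the second. The Hermite polynomial of degree $m$ has $L^2$ norm $\sqrt{m!}\le m^{m/2}$. Hence (D.1), and the same argument, also hold in $L^2$. ∎

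### D.2 Proof of Lemma B.2

Write $\lambda=\lambda_\ell$, $\mu=\mu_\ell$ and $\mu'=\mu_{\ell+1}$. When $t_1=\dots=t_b=0$, identity (B.4) holds for any choice of $u'$ and the $u_k$.

**Step 1: Match the pure powers of each $t_k$.** Provisionally set all $u_k=1/2$. On the axis where $t_k=t$ and all other variables vanish, (B.4) holds if
$$(1-2\eta)u'(t)=u^\circ_{\ell+1}(t)+\Big[\frac{\theta\mu}{\mu'}\,u\Big(\frac{2t}{\sqrt b}\Big)\frac{\varphi(-\theta\mu t)}{\varphi(\mu't)}\Big]_{<K}-\frac\eta{2b}.$$
Take this as the definition of $u'$. We have $\|u(2t/\sqrt b)\|_{2\lambda}\le1$ and $|\mu/\mu'|\le3$. The factors $\varphi$ and their reciprocals are within $Cc_0$ of one in this norm, for a universal $C$. Hence
$$\|u'-\tfrac12\|_{2\lambda}\le C(c_0+b^{-1/2})\le\tfrac14,$$
so $u'$ is an instruction.

**Step 2: Match the mixed terms.** Let $\mathcal R$ be the Taylor polynomial of degree $K$ of the left side of (B.4) minus the provisional right side. Every monomial of $\mathcal R$ contains at least two distinct variables. Assign each monomial to the largest index it contains. This gives $\mathcal R=\sum_{k=1}^bt_k\mathcal R_k$, where every monomial of $\mathcal R_k$ contains a variable other than $t_k$. Define
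$$u_k=\frac12+\frac b{\eta^2\mu'}\Big[\frac{\mathcal R_k}{\varphi(\mu't_k)}\Big]_{<K}.$$
Then (B.4) holds.

**Step 3: Bound $u_k$.** Use the coefficient norm with radius $2\lambda$ for $t_k$ and radius $\lambda/b$ for every other variable. In this norm,
$$\|\bar t\|\le3\lambda,\qquad\|Z\|\le\lambda/b+6\lambda/\sqrt b\le\lambda,\qquad\|U\|\le\lambda .$$
Thus $\|\mathcal R\|\le C_b$ and $\|\mathcal R_k\|\le C_b/\lambda$. Since $|\mu'|\lambda=c_0/2$, we get $\|u_k-\frac12\|\le C_b$. These bounds also show that both sides of (B.4) are tame.

Every monomial of $u_k-\frac12$ has degree between $1$ and $K$ in the variables other than $t_k$. By (D.1), transforming those variables multiplies its weight by at most $3\sqrt K/(\lambda/b)\le3b/\Lambda$. Therefore $\|\tilde u_k-\frac12\|_{2\lambda}\le C_b/\Lambda\le\frac14$. ∎

### D.3 Proof of Lemma B.3

Since $Z$ and $U$ are orthogonal, (B.5) gives
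$$(1-h)(\chi_j-1)=\mathcal H\Big[T_L[u](t_0)e^{v_{L+1}t_1}-1-\eta\,u(Z)(e^{\mu_LU}-1)\Big]. \tag{D.2}$$
We have $\lambda_L\ge n^2\lambda_0$ and $|v_{L+1}|\le3c_0/(n\lambda_0)$. Hence both $u(Z)$ and the bracket in (D.2) have the form $F(t/n)$ with $F$ tame. The bracket vanishes at the origin, so Lemma B.1 gives the first two claims.

The bracket also vanishes identically when $t_1=0$. Its transform therefore has mean zero when the innovation of the proxy is standard normal. By Lemma B.1, the transform has bounded $L^2$ norm. The event $z\notin\mathcal I$ has probability at most $2e^{-K/8}$. By the Cauchy–Schwarz inequality, the integral over $\mathcal I^c$, and hence the integral over $\mathcal I$, is $O(e^{-K/16})$. ∎
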